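\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\Bot}{\mathrm{bot}}

\begin{document}

\title{Optimal Ray Shooting along Algebraic Arcs\\ in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An arc shooting query asks for the first point at which a curve, starting inside a polygon, meets the boundary. This paper shows that a simple $n$-gon can be preprocessed in $O(n)$ time and space, so that queries with algebraic arcs of any fixed degree are answered in $O(\log n)$ time. The algorithms are deterministic and the bounds are optimal. Even for circles and for parabolas with a vertical axis, the best earlier solutions needed $O(n\log n)$ space and $O(\log^2 n)$ query time. Linear space and logarithmic query time are also obtained for testing a polygon against a semialgebraic region, for shooting in a connected curved subdivision, and for deciding whether a point set has a point below a query curve.
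\end{abstract}

\section{Introduction}

Let $P$ be a simple polygon with $n$ vertices and let $\Gamma$ be a family of oriented arcs in the plane. The {\em shooting problem} for $\Gamma$ is to preprocess $P$ so that, given an arc of $\Gamma$ with its origin in $P$, the first point where it meets the boundary $\partial P$ can be found quickly. For straight rays the problem has long been settled. Chazelle and Guibas \cite{CG89} obtained $O(\log n)$ query time with $O(n)$ space, and such a structure can be built in linear time \cite{CEG94,HS95}.

Curved trajectories have proved harder. Agarwal and Sharir \cite{AS93} answered queries with circular arcs in $O(\log^4 n)$ time, using $O(n\log^3 n)$ space. Cheng, Cheong, Everett and van Oostrum \cite{CCEO04} reduced these bounds to $O(\log^2 n)$ and $O(n\log n)$. They reached $O(\log n)$ time and linear space when the radius is fixed in advance. Cheong, Everett, Kim, Lazard and Schott \cite{CEK06} treated parabolas with a vertical axis, again with $O(\log^2 n)$ query time and $O(n\log n)$ space, after $O(n\log^2 n)$ preprocessing. To our knowledge these are still the best bounds for both families.

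Circles and vertical parabolas have three degrees of freedom, and two of them cross at most twice. For richer families the available tool is semialgebraic range searching \cite{AMS13}, whose query time with near-linear space is a power of $n$. In this way Eades, van der Hoog, L\"offler and Staals \cite{EHLS20}, motivated by visibility between moving points, test a conic arc against a convex polygon in time roughly $n^{3/4}$. Sharir and Shaul \cite{SS11} obtained $O(n^\varepsilon)$ time for emptiness queries with certain planar ranges, such as fat triangles and large circular caps. We know of no earlier structure of near-linear size with polylogarithmic shooting time for general conics.

In this paper we show that the bounds for straight rays hold for algebraic arcs of every fixed degree: $O(n)$ preprocessing time and space, and $O(\log n)$ query time. Whether an arc passes below one long chain of edges cannot be decided from a constant amount of information about the chain. We prove, however, that for a suitable constant number of chains lying side by side, a constant amount of information always decides the question for {\em one} of them. This follows from a theorem of Alon, Brightwell, Kierstead, Kostochka and Winkler \cite{ABK06} on majority tournaments. In Section 3 we use such certificates to descend a decomposition of $P$ along several branches at once, dropping a branch in constant time whenever there are too many. In Section 4 we compute all the certificates in linear time. Section 5 treats queries with regions, curved subdivisions and point sets.

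\section{Preliminaries}

The degree bound $\delta$ is fixed, and all constants may depend on it. As is usual for algebraic curves, we work in the real RAM in which the roots of a polynomial of bounded degree are found exactly in constant time. Integers of $O(\log n)$ bits serve as array indices. We use cylindrical algebraic decomposition in the following form \cite{BPR06}. Consider a first-order formula over the reals, of length $m$, with a bounded number of variables and polynomials of bounded degree. In $m^{O(1)}$ time one can eliminate its quantifiers and find a point satisfying it, if there is one.

\paragraph{Query arcs.}
We regard $P$ as a closed region contained in $(0,1)^2$. A query is an oriented simple arc, given by a semialgebraic description of constant size, which lies on the zero set of a nonzero polynomial of degree at most $\delta$. Its origin is in $P$ and the points just after the origin are interior to $P$. We truncate the arc where it first reaches the boundary of the unit square. We then cut it into $O(1)$ pieces, each the graph of a 1-Lipschitz function of $x$ or of $y$, and treat the pieces in order. We keep four copies of the data structure, rotated by quarter turns. Hence it suffices to treat the graph of a 1-Lipschitz function of $x$, traversed from left to right. We extend this function to $[0,1]$ by a constant on each side.

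Let $\F$ be the set of all 1-Lipschitz functions $f:[0,1]\to[-1,2]$ such that $Q(x,f(x))\equiv0$ for some nonzero polynomial $Q$ of degree at most $\delta+2$. A query now consists of a function $f\in\F$ with values in $[0,1]$ and of the abscissa $x_0$ of the origin. It asks for
\[
x^*=\min\{x>x_0 : (x,f(x))\in\partial P\}.
\]
The piece meets $\partial P$ after its origin exactly when it extends as far as $x^*$. Note that $x^*<1$, and that $f+\varepsilon\in\F$ for $|\varepsilon|\le1$.

We need three properties of $\F$. First, $\F$ is compact in the uniform norm. Indeed, by the Arzel\`a--Ascoli theorem every sequence in $\F$ has a uniformly convergent subsequence. Along a further subsequence the polynomials $Q$, scaled to have norm 1, converge to a nonzero polynomial which vanishes on the limit graph.

Second, a member $f$ of $\F$ can be coded by $O(1)$ reals. By continuity we may take $Q$ square-free and without factors depending on $x$ alone. The zeros of its discriminant and leading coefficient with respect to $y$ cut $[0,1]$ into $O(1)$ intervals. In the interior of each, $f(x)$ is the real root of $Q(x,\cdot)$ of some fixed rank. The code consists of $Q$, the breakpoints and the ranks. The validity of a code and the relation $y=f(x)$ are expressed by first-order formulas of constant length. In particular, two members of $\F$ can be compared on an interval in constant time.

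Third, it follows that there is a constant $s\ge1$ such that, for all $f,g\in\F$, the set $\{x:f(x)>g(x)\}$ has at most $s$ boundary points. We call closed intervals of positive length {\em separated} if their interiors are pairwise disjoint. Then
\begin{equation}\label{cross}
\mbox{$f-g$ takes both signs on at most $s$ of any separated intervals.}
\end{equation}

\paragraph{The hierarchy.}
We assume that no vertical segment contained in $P$ joins two vertices. This is arranged, for all four copies, by the similarity $(x,y)\mapsto(x+\varepsilon y,\,y-\varepsilon x)$. One computes the decomposition below with $\varepsilon$ infinitesimal, and then fixes a real $\varepsilon>0$ so small that the $O(n)$ tests made and the widths of the trapezoids keep their signs.

From every vertex, draw the maximal open vertical segments going up and down through the interior of $P$. We call them {\em doors}, and write $x(d)$ for the abscissa of door $d$. The doors cut $P$ into $O(n)$ closed trapezoids, some of which are triangles. This decomposition can be computed, and prepared for point location in $O(\log n)$ time, in $O(n)$ time \cite{Cha91,Kir83}. A trapezoid $\Delta$ lies between the graphs of two functions $\Bot_\Delta\le\Top_\Delta$ over an interval $I(\Delta)$, and it has at most four doors. Each door has one trapezoid on its left and one on its right, and it is the intersection of the relative interiors of their facing sides. The trapezoids and the doors are the nodes and the edges of a tree.

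As in \cite{CCEO04}, we group the trapezoids into nested regions with a bounded number of doors. We build the regions in the manner of Frederickson's topology trees \cite{Fre85}. In a tree with $N\ge2$ nodes and degrees at most 4, more than half of the nodes have degree at most 2. At least $N/4$ edges are incident to such nodes, and each of these edges touches at most four other edges. A greedy matching among them therefore has at least $N/20$ edges, and contracting it leaves all degrees at most 4. We repeat this until one node remains, which takes $O(n)$ time in all.

The contractions define a binary tree $T$ whose leaves are the trapezoids. We identify a node $v$ of $T$ with its connected set of trapezoids. After numbering the leaves in order, membership in $v$ is tested in constant time. The {\em doors of $v$} are the at most four doors having exactly one adjacent trapezoid in $v$. The two children of $v$ are joined by a single door, the {\em middle door} of $v$. Let $h(v)$ be the height of $v$, the leaves having height 0. A node of height $h\ge1$ is created in round $h$ or later, so there are $O((19/20)^h n)$ such nodes. Thus $T$ has height $O(\log n)$, and
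\begin{equation}\label{sum}
\sum_{v\in T}(h(v)+1)^a=O(n)\quad\mbox{for every constant $a$.}
\end{equation}
Every node counts as an ancestor and a descendant of itself.

\paragraph{Passages.}
A {\em passage} of $v$ is a sequence $\pi=(d_0,\Delta_1,d_1,\dots,\Delta_m,d_m)$, $m\ge1$, where each $\Delta_j$ is a trapezoid of $v$ having the door $d_{j-1}$ on its left side and the door $d_j$ on its right side, and where $d_0$ and $d_m$ are doors of $v$. Its interval is $I(\pi)=[x(d_0),x(d_m)]$. A passage is determined by $v$, $d_0$ and $d_m$, and is represented by this triple. It is either a passage of a child of $v$, or two such passages joined at the middle door. So the $O(1)$ passages of every node, with their decompositions, are found bottom-up in $O(n)$ time.

A function $f$ is {\em under} $\Delta$ if $f\le\Top_\Delta$ on $I(\Delta)$, and {\em strictly under} $\Delta$ if $f<\Top_\Delta$ on $I(\Delta)$. It is {\em strictly over} $\Delta$ if $f>\Bot_\Delta$ on $I(\Delta)$. These words apply to a set of trapezoids, or to a passage, when they apply to each of its trapezoids.

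Finally, we state the result on majority tournaments that we use.

\begin{theorem}[\cite{ABK06}]\label{majority}
For every $t\ge1$ there is a number $D(t)$ with the following property. Given $2t-1$ linear orders on a finite set $X$, there is $G\subseteq X$ with $|G|\le D(t)$ such that, for every $f\in X\setminus G$, some $g\in G$ lies above $f$ in at least $t$ of the orders.
\end{theorem}

\section{Shooting Arcs in Simple Polygons}

We first show that a few functions suffice to bound any compact family from above, provided that the bound is required on only some of the intervals.

\begin{lemma}\label{dominate}
Let $t>s$, let $I_1,\dots,I_{2t-1}\subseteq[0,1]$ be separated intervals, and let $U\subseteq\F$ be compact. There is $G\subseteq U$ with $|G|\le D(t)$ such that, for every $f\in U$, some $g\in G$ satisfies $f\le g$ throughout at least $t-s$ of the intervals. The same holds with $f\ge g$ in place of $f\le g$.
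\end{lemma}

\begin{proof}
Suppose first that $U$ is finite. For each $i$, order $U$ by the value of $\int_{I_i}f$, breaking ties arbitrarily, and take $G$ from Theorem~\ref{majority}. If $f\in G$, take $g=f$. Otherwise some $g\in G$ has $\int_{I_i}(g-f)\ge0$ for $t$ indices $i$. By (\ref{cross}), on at least $t-s$ of these intervals $g-f$ does not take both signs. Being continuous with a nonnegative integral, it is nonnegative there.

In general, for $f\in U$ let $A_f\subseteq U^{D(t)}$ be the set of tuples having a member $g$ as required for $f$. Each $A_f$ is closed, and by the finite case any finitely many of these sets intersect. By compactness they all have a common element. The reverse inequality is obtained by reversing the orders.
\end{proof}

From now on let $k=6s+1$.

\begin{lemma}\label{summary}
There is a constant $\kappa$ with the following property. Let $I_1,\dots,I_k\subseteq[0,1]$ be separated intervals, and let $R_i$ be a set of trapezoids $\Delta$ with $I(\Delta)\subseteq I_i$. Then there are sets $W\subseteq\bigcup_iR_i$ and $G\subseteq\F$, each of size at most $\kappa$, such that
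\begin{itemize}
\item[$(*)$] for every $f\in\F$ under $W$, there are $g\in G$ and $s+1$ indices $i$ for which $g$ is under $R_i$ and $f\le g$ on $I_i$.
\end{itemize}
Such sets can be computed in time polynomial in $1+\sum_i|R_i|$.
\end{lemma}

\begin{proof}
Call the {\em type} of $f\in\F$ the set of trapezoids of $\bigcup_iR_i$ that $f$ is not under. Let $J$ be a set of $2s+1$ indices, and consider the functions that are under none of the sets $R_i$, $i\in J$. Choose one such function of each type that occurs. Apply Lemma~\ref{dominate} to this finite family and the intervals $I_i$, $i\in J$, with $t=s+1$ and the inequality $f\ge g$. For each function $g$ obtained and each $i\in J$, put into $W$ one trapezoid of $R_i$ that $g$ is not under. Each chosen function is at least as high as one of these $g$ throughout some $I_i$, $i\in J$, so it is not under $W$. Neither is any function of the same type.

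Do this for all $J$. A function under $W$ then fails to be under $R_i$ for at most $2s$ indices, so it is under $R_i$ for at least $4s+1$ indices.

Now let $J$ be a set of $4s+1$ indices. The functions of $\F$ that are under all $R_i$, $i\in J$, form a compact set. Apply Lemma~\ref{dominate} to it, with $t=2s+1$ and the inequality $f\le g$. Let $G$ be the union of the resulting sets over all such $J$. Since $t-s=s+1$, property $(*)$ holds. The sizes of $W$ and $G$ are bounded in terms of $s$.

To compute the sets, try every $W$ of size at most $\kappa$. For a fixed $W$, property $(*)$ is a first-order condition on the codes of $\kappa$ functions, repetitions being allowed. Eliminate the quantifiers separately from each condition that a function is under one trapezoid. The resulting formula has a bounded number of variables and length $O(1+\sum_i|R_i|)$, so it can be solved in polynomial time.
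\end{proof}

Let $\tau=(\pi_1,\dots,\pi_k)$ be passages with separated intervals $I_i=I(\pi_i)$. An {\em upper certificate} for $\tau$ consists of a set $W$ of at most $\kappa$ trapezoids of these passages, and a set $K$ of at most $k\kappa$ pairs $(i,g)$ with $g\in\F$ under $\pi_i$, such that
\begin{equation}\label{cert}
\mbox{every $f\in\F$ under $W$ satisfies $f\le g$ on $I_i$ for some $(i,g)\in K$.}
\end{equation}
Lemma~\ref{summary}, with $R_i$ the set of all trapezoids of $\pi_i$, shows that an upper certificate exists. A {\em lower certificate} is an upper certificate for the picture reflected by $y\mapsto1-y$. This reflection preserves $\F$.

\begin{lemma}\label{test}
Given an upper certificate for $\tau$ and a query function $f$, one can find in constant time an index $i$, together with the answer to the question whether $f$ is strictly under $\pi_i$. A lower certificate does the same for ``strictly over''.
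\end{lemma}

\begin{proof}
If $f$ is not strictly under some trapezoid of $W$, the answer is negative for the passage containing that trapezoid. Otherwise $f+\varepsilon$ is under $W$ for some $\varepsilon\in(0,1]$. By (\ref{cert}), there is $(i,g)\in K$ with $f<g$ on $I_i$. We find such a pair by trying all of $K$, and the answer for $\pi_i$ is positive.
\end{proof}

\subsection{The Algorithm}

Put $q=2k+1$, $c=2^q$ and $\lambda=2c$. An internal node $v$ of $T$ belongs to {\em tier} $j$ if $\lambda^j\le h(v)<\lambda^{j+1}$. A {\em comb} is a set of nodes, none an ancestor of another, whose parents are distinct, lie on one root-to-leaf path, and belong to one tier. A subset of a comb is a comb. A {\em comb tuple} is a comb of $k$ nodes together with a passage of each node, the $k$ intervals being separated. Besides $T$, its passages and the point location structure, we store an upper and a lower certificate for every comb tuple.

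The search is described abstractly, because it is used again in Section~4. Let $S$ be a union of paths from a node $v$ of $T$ down to some leaves, such that the children in $S$ of a node already reached can be generated in constant time. The search relies on an {\em oracle} which, given a comb of $q$ nodes of $S$, {\em discards} one of them.

\medskip
\noindent{\bf Algorithm Prune$(v)$}
\begin{enumerate}
\item {\bf if} $v$ is a leaf {\bf then} {\em inspect} $v$ and return.
\item $L\leftarrow\{v\}$; $j\leftarrow$ the tier of $v$.
\item {\bf while} $L$ contains a node of tier $j$ {\bf do}
\begin{itemize}
\item[3.1.] Replace a node of greatest height in $L$ by its children in $S$.
\item[3.2.] {\bf if} $|L|>c$ {\bf then} find a comb of $q$ nodes of $S$, each having a descendant in $L$. Let the oracle discard one of them, and remove its descendants from $L$.
\end{itemize}
\item {\bf for} each $u\in L$ {\bf do} Prune$(u)$.
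\end{enumerate}

To carry out step 3.2, maintain the union of the paths from $v$ to the nodes of $L$, with the unary nodes suppressed. This is a binary tree of constant size whose leaves are the nodes of $L$. If it has more than $2^q$ leaves, one of its root-to-leaf paths contains $q$ branching nodes. These nodes were replaced in step 3.1, so they belong to tier $j$. Their children in $S$ that lie off this path form the required comb.

For a query $(f,x_0)$ we use the following tree $S$, whose nodes we call {\em visits}. A visit $(v,\alpha,\beta,\Delta)$ is a node $v$ of $T$, with an interval $[\alpha,\beta]$ and a trapezoid $\Delta\in v$. The first visit consists of the root of $T$, the interval $[x_0,1]$, and the trapezoid $\Delta_0$ containing the graph of $f$ just to the right of $x_0$. Suppose that $v$ is internal, with middle door $d$. Let $u$ be its child containing $\Delta$, and let $u'$ be the other child. If
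\[
\alpha<x(d)<\beta,\qquad (x(d),f(x(d)))\in d,
\]
and the trapezoid $\Delta'$ on the right of $d$ belongs to $u'$, then the visit has the two children $(u,\alpha,x(d),\Delta)$ and $(u',x(d),\beta,\Delta')$. Otherwise its only child is $(u,\alpha,\beta,\Delta)$.

The half-open intervals $(\alpha,\beta]$ of the children partition that of their parent. Every endpoint other than $x_0$ and $1$ comes from a door through which the graph of $f$ passes. We keep this door with the endpoint; it is the middle door of a proper ancestor. A visit with $x_0<\alpha$ and $\beta<1$ is {\em free} if its two doors are the ends of a passage of $v$, and $f$ is both strictly under and strictly over this passage.

\medskip
\noindent{\bf Algorithm Shoot}

\noindent{\em Input:} a query $(f,x_0)$.\quad {\em Output:} the abscissa $x^*$.
\begin{enumerate}
\item Find $\Delta_0$ by locating $(x_0+\varepsilon,f(x_0+\varepsilon))$, with $\varepsilon$ infinitesimal.
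\item Run Prune on the tree of visits. To inspect a leaf $\Delta$, record the least $x>x_0$, if any, with $(x,f(x))\in\Delta\cap\partial P$. The oracle sorts its $q$ visits from left to right, calls all but the first and the last {\em inner}, and proceeds as follows.
\begin{itemize}
\item[2.1.] If the doors of some inner visit are not the ends of a passage of its node, discard the last visit and return.
\item[2.2.] Repeat $k$ times: apply Lemma~\ref{test} to the upper certificate of $k$ unmarked inner visits. If the answer is negative, discard the last visit and return. Otherwise mark the visit concerned.
\item[2.3.] Apply Lemma~\ref{test} to the lower certificate of the $k$ marked visits. If the answer is negative, discard the last visit. Otherwise discard the visit concerned.
\end{itemize}
\item Output the least value recorded.
\end{enumerate}

Each oracle call starts with $2k-1$ unmarked inner visits, so $k$ unmarked ones are available at each repetition of step 2.2. Since no visit of the comb is an ancestor of another, their intervals are separated. Hence all the certificates used belong to comb tuples.

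\subsection{The Correctness of the Algorithm}

Beyond $x^*$ the graph of $f$ may leave and reenter $P$, and the visits there need not describe it. The next lemma shows that they do describe it up to $x^*$.

\begin{lemma}\label{visits}
Let $(v,\alpha,\beta,\Delta)$ be a visit.
\begin{itemize}
\item[(a)] If $v$ is a leaf and $x^*\in(\alpha,\beta]$, then $(x^*,f(x^*))\in\Delta$.
\item[(b)] If $x_0<\alpha$ and $\beta<x^*$, then the visit is free.
\item[(c)] If the visit is free, then $x^*\notin(\alpha,\beta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $(x_0,x^*)$ the graph of $f$ is interior to $P$. It runs through trapezoids $\Delta_0,\dots,\Delta_m$, and enters $\Delta_j$ by a door $d_j$ at an abscissa $x_j$, where $x_0<x_1<\dots<x_m<x^*$. We claim that every visit with $\alpha<x^*$ has $\alpha=x_i$ and $\Delta=\Delta_i$ for some $i$, and that $v$ contains all $\Delta_j$ with $\alpha\le x_j<\beta$.

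This is clear for the first visit. Suppose that it holds for a visit to an internal node, the trapezoids in question being $\Delta_i,\dots,\Delta_l$. Let $d$, $u$ and $u'$ be as in the definition of its children. If all these trapezoids lie in $u$, the claim holds for the visit to $u$. Moreover $d$ is none of $d_{i+1},\dots,d_l$, so a visit to $u'$, if there is one, begins at an abscissa at least $x^*$. Otherwise let $\Delta_j$ be the first of them that lies in $u'$. Then $d_j=d$, and the visit is split at $x_j$. The graph crosses $d$ only once, and $d$ is the only door between $u$ and $u'$. Thus $\Delta_j,\dots,\Delta_l$ all lie in $u'$, and the claim holds for both children.

In case (a) the claim gives $\Delta_m\in v$, so $\Delta=\Delta_m$, which contains $(x^*,f(x^*))$.

In case (b) the doors of the visit are $d_i$ and $d_j$ for some $1\le i<j\le m$, and $\Delta_i,\dots,\Delta_{j-1}$ lie in $v$. Being middle doors of proper ancestors of $v$, neither $d_i$ nor $d_j$ has both its trapezoids in $v$. So they are doors of $v$ and the ends of a passage. Over $[\alpha,\beta]$ the graph follows this passage and avoids $\partial P$, which contains all tops and bottoms. Hence the visit is free.

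In case (c), every point of the graph over $[\alpha,\beta]$ lies in the interior of a trapezoid of the passage or on one of its doors. No such point belongs to $\partial P$.
\end{proof}

The oracle never discards a visit with $x^*\in(\alpha,\beta]$. Indeed, an inner visit has $x_0<\alpha$ and $\beta<1$. When the oracle discards the last visit, it has found an inner visit that is not free. By (b), $x^*$ is at most the right endpoint of that inner visit, and so at most the left endpoint of the last one. When the oracle discards an inner visit, that visit is free and (c) applies.

Every leaf of $S$ is either inspected or a descendant of a discarded node. Therefore the leaf with $x^*\in(\alpha,\beta]$ is inspected, and by (a) its inspection records $x^*$. Every recorded value is the abscissa of a point of the graph on $\partial P$ to the right of $x_0$, so it is at least $x^*$. The output is therefore correct.

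\subsection{The Complexity of the Algorithm}

Call an oracle call or an inspection a {\em move}.

\begin{lemma}\label{prune}
Whatever the answers of the oracle, Prune$(v)$ makes $O(h(v)+1)$ moves and spends $O(h(v)+1)$ time outside them.
\end{lemma}

\begin{proof}
Step 3.1 increases $|L|$ by at most one, and a discard decreases it. So $|L|\le c$ after every iteration, and an iteration takes constant time and at most one move. The greatest height in $L$ never increases, and no node of that height is inserted. Hence at most $c$ nodes of each height are replaced, and there are at most $c\,h(v)$ iterations.

Let $t_j$ be the largest cost, in time and moves, of a call on a node of height less than $\lambda^j$. Then $t_0=O(1)$ and $t_{j+1}\le O(\lambda^{j+1})+c\,t_j$. Since $c=\lambda/2$, this gives $t_j=O(\lambda^j)$. A call on a node $v$ of tier $j$ thus costs $O(h(v))+c\,t_j=O(h(v))$.
\end{proof}

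It remains to count the certificates and to retrieve them. As in the shortest path structure of Guibas and Hershberger \cite{GH89}, the information relating a node to its ancestors is paid for by the scarcity of high nodes. Assign each comb tuple to the lowest parent $w$ of its nodes. The other $k-1$ parents are ancestors of $w$ in the same tier. They are determined by their heights, which are less than $\lambda h(w)$. Each of them contributes its child that is not an ancestor of $w$. So the tuple is determined by these heights, a child of $w$, and one of $O(1)$ choices of passages. The certificates assigned to $w$ therefore fit in an array of size $O(h(w)^{k-1})$, and the position of a given tuple is computed in constant time. By (\ref{sum}) the arrays have total size $O(n)$.

Every move of Algorithm Shoot now takes constant time, and we have the following result.

\begin{theorem}\label{query}
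The data structure has size $O(n)$, and Algorithm Shoot answers a query in $O(\log n)$ time.
\end{theorem}

\section{Certificates in Linear Time}

We cannot afford to apply Lemma~\ref{summary} to whole passages, or even to read the passages of each comb tuple. Let $H(\tau)$ be the height of the highest parent of a comb tuple $\tau$. We shall compute an upper certificate for $\tau$ in time polynomial in $H(\tau)$. Lower certificates are symmetric. The tuples are treated in order of increasing $H(\tau)$, which is obtained by bucket sorting.

As in Clarkson's algorithm for linear programming \cite{Cla95}, we solve the problem for a small set of constraints, and enlarge this set when the solution violates other constraints. We find violated constraints by a search that is resumed rather than restarted: an obstacle cleared by one curve is also cleared by every curve nested below it. Boissonnat, Czyzowicz, Devillers and Yvinec \cite{BCDY01} use this principle, for nested circular arcs, to separate two polygons by a circle in linear time. Our successive curves are not nested, but by (\ref{cross}) any two of them are nested on all but $s$ of the intervals.

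\subsection{The Algorithm}

Let $\pi$ be a passage of a node $v$, and suppose that the upper certificates of all comb tuples $\tau'$ with $H(\tau')\le h(v)$ are known. The descendants of $v$ that contain a trapezoid of $\pi$ form a tree $S_\pi$. Each node of $S_\pi$ carries the passage formed by its part of $\pi$. Nodes of which none is an ancestor of another carry passages with separated intervals.

A {\em state} $\sigma$ is an execution of Prune$(v)$ on $S_\pi$, suspended just before a move. Its {\em age} is the number of moves already made. Its {\em test set} $X(\sigma)$ is a set of $O(1)$ trapezoids of $\pi$, defined as follows. If the next move is an inspection, $X(\sigma)$ consists of the trapezoid to be inspected. If it is an oracle call, the $k$ leftmost nodes of the comb, with their passages, form a comb tuple whose upper certificate $(W',K')$ is known. In that case $X(\sigma)=W'$.

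To {\em advance} a state with a function $g\in\F$, we repeat the following. If $g$ is not under the current test set, we {\em halt} in the current state. Otherwise we make the next move and run on to the following state. An inspection does nothing. For an oracle call, (\ref{cert}) provides a node of the comb whose passage $g$ is under, and we discard this node. The process ends when we halt or when Prune terminates. By Lemma~\ref{prune}, it takes $O(h(v)+1)$ time.

A state is {\em valid} for $g$ if $g$ is under every trapezoid of $\pi$ that has been inspected or belongs to a discarded node. The initial state is valid for all functions. The following facts are immediate from the definitions.
\begin{itemize}
\item[(i)] Advancing with $g$ preserves validity for $g$. If we start from a state valid for $g$, we halt if and only if $g$ is not under $\pi$.
\item[(ii)] A state valid for $g'$ is valid for every $g$ with $g\le g'$ on $I(\pi)$.
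\end{itemize}

\noindent{\bf Algorithm Certificate}

\noindent{\em Input:} a comb tuple $\tau=(\pi_1,\dots,\pi_k)$ with intervals $I_1,\dots,I_k$.

\noindent{\em Output:} an upper certificate for $\tau$.
\begin{enumerate}
\item For each $i$, let the set of trapezoids $R_i$ and the list $M_i$ be empty.
\item Compute $W$ and $G$ for $R_1,\dots,R_k$ by Lemma~\ref{summary}.
\item For each $g\in G$ and each $i$, decide whether $g$ is under $\pi_i$, by advancing the initial state for $\pi_i$. Call $i$ {\em deceptive} for $g$ if $g$ is under $R_i$ but not under $\pi_i$.
\item {\bf if} every $g\in G$ has at most $s$ deceptive indices {\bf then} output $W$ and $K=\{(i,g):g\in G\mbox{ is under }\pi_i\}$, and stop.
\item Choose $g\in G$ and a set $J$ of $s+1$ indices deceptive for $g$.\\ {\bf for} each $i\in J$ {\bf do}
\begin{itemize}
\item[5.1.] Among the pairs $(g',\sigma')\in M_i$ with $g\le g'$ on $I_i$, take one whose state $\sigma'$ has the greatest age. If there is none, take the initial state for $\pi_i$.
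\item[5.2.] Advance a copy of this state with $g$, until it halts in a state $\sigma_i$.
\item[5.3.] Add $(g,\sigma_i)$ to $M_i$, and add the trapezoids of $X(\sigma_i)$ to $R_i$.
\end{itemize}
\item Go to step 2.
\end{enumerate}

\subsection{The Correctness of the Algorithm}

Every node of $\tau$ has height less than $H(\tau)$, so the certificates needed to advance the states have already been computed. By induction, the state of each pair in $M_i$ is valid for the function of that pair. Indeed, the state taken in step 5.1 is then valid for $g$ by (ii). Since $g$ is not under $\pi_i$, fact (i) shows that step 5.2 halts, in a state valid for $g$. Also, $R_i$ contains only trapezoids of $\pi_i$, so Lemma~\ref{summary} applies in step 2.

Suppose that the algorithm stops in step 4, and let $f\in\F$ be under $W$. By $(*)$ there are $g\in G$ and $s+1$ indices $i$ such that $g$ is under $R_i$ and $f\le g$ on $I_i$. One of these indices is not deceptive for $g$, and for this index $(i,g)\in K$. Hence (\ref{cert}) holds.

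\subsection{The Complexity of the Algorithm}

\begin{lemma}\label{rounds}
Step 5 is executed $O(H(\tau)^{s+1})$ times.
\end{lemma}

\begin{proof}
Label an execution of step 5 by its set $J$ and by the ages of the states $\sigma_i$, $i\in J$. By Lemma~\ref{prune} every age is $O(H(\tau))$, so there are $O(H(\tau)^{s+1})$ labels. We show that no label occurs twice.

Consider two executions with the same set $J$. Let $g'$ and $\sigma'_i$ belong to the earlier one, and $g$ and $\sigma_i$ to the later one. Since $|J|=s+1$, by (\ref{cross}) there is $i\in J$ such that $g-g'$ does not take both signs on $I_i$. At the beginning of the later execution, $g$ is under $R_i$, and $R_i$ contains $X(\sigma'_i)$. On the other hand, $g'$ is not under $X(\sigma'_i)$. So $g<g'$ at some point of $I_i$, and therefore $g\le g'$ throughout $I_i$.

The pair $(g',\sigma'_i)$ is thus eligible in step 5.1 of the later execution, and the state taken there is at least as old as $\sigma'_i$. This state comes from $M_i$, so its test set is contained in $R_i$. As $g$ is under $R_i$, step 5.2 makes at least one move. Hence $\sigma_i$ is strictly older than $\sigma'_i$, and the two labels differ.
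\end{proof}

By Lemma~\ref{rounds}, the sets $R_i$ and the lists $M_i$ have size $O(H(\tau)^{s+1})$. A state has size $O(H(\tau))$. So every step, including step 2, takes time polynomial in $H(\tau)$, and so does the whole algorithm. The $O(h(w)^{k-1})$ tuples assigned to a node $w$ have $H(\tau)<\lambda h(w)$. Their certificates are therefore computed in $O(h(w)^a)$ time for a constant $a$, and by (\ref{sum}) the total time is $O(n)$. Together with Theorem~\ref{query}, this proves our main result.

\begin{theorem}\label{main}
For every fixed $\delta$, a simple polygon with $n$ vertices can be preprocessed deterministically in $O(n)$ time and space, so that a shooting query with any algebraic arc of degree at most $\delta$ is answered in $O(\log n)$ worst-case time.
\end{theorem}

The query time is optimal for algebraic decision trees, since each of the $n$ edges is the one hit by some query. One data structure serves all arcs of degree at most $\delta$, so the shape of the trajectories need not be known during preprocessing.

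\section{Other Queries with Algebraic Curves}

\subsection{Queries with Regions}

The following result contains the problem of testing a conic arc against a convex polygon, studied in \cite{EHLS20}.

\begin{theorem}\label{region}
A simple $n$-gon $P$ can be preprocessed in $O(n)$ time and space so that, for a closed semialgebraic set $Z$ of fixed description complexity, one can decide in $O(\log n)$ time whether $Z$ and $P$ are disjoint, and whether one of them lies in the interior of the other.
\end{theorem}

\begin{proof}
A connected set $A$ is disjoint from $Z$ if and only if one chosen point of $A$ is outside $Z$ and $\partial Z$ avoids $A$. We take $A=P$ to test disjointness. We take for $A$ the complement of the interior of $P$ to test whether $Z$ lies in that interior. To test whether $P$ lies in the interior of $Z$, we test whether it is disjoint from the complement of that interior. So it suffices to find which of the interior, the boundary and the exterior of $P$ are met by a semialgebraic set of dimension at most one and of constant complexity.

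Join the leftmost vertex of $P$ horizontally to the left side of the unit square, and the rightmost vertex to the right side. The square is now divided into $P$ and two other simple polygons. Apply Theorem~\ref{main} to all three. The part of the query set outside the square is handled in constant time. The rest can be cut into $O(1)$ points and open arcs of bounded degree, so that each arc either lies on one of the two added segments or four sides, or avoids them all. The points are located, and the arcs of the first kind are checked directly. For an arc of the second kind, we locate one of its points. If the point is not on $\partial P$, we shoot from it in both directions. In this way we either find a point of the query set on $\partial P$, which belongs to $A$ in all three tests, or we learn on which side of $\partial P$ each piece lies.
\end{proof}

\subsection{Curved Subdivisions and Point Sets}

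\begin{theorem}\label{graph}
A connected plane graph, whose $n$ edges are algebraic arcs of bounded degree, can be preprocessed in $O(n\log n)$ time and $O(n)$ space with the following result. For a query arc of bounded degree, its first point on the graph is found in $O(\log n)$ time, and the $t$ edges that it meets are reported in $O((t+1)\log n)$ time.
\end{theorem}

\begin{proof}
Enclose the graph in a box and join it to the box by a segment. Every face inside the box is then simply connected. Apply a small generic rotation, as in Section 2, and cut the edges into $x$-monotone pieces. No piece is vertical and all endpoints have distinct abscissae. A plane sweep gives the vertical decomposition, together with a point location structure of linear size \cite{ST86}.

Each door is a crosscut of a simply connected face, so it separates that face. The cells of a face thus form a tree with degrees at most 4. They have all the properties of trapezoids listed in Section 2, their tops and bottoms now being continuous semialgebraic functions of constant complexity. Sections 3 and 4 use nothing more about these functions, so we can preprocess every face for shooting.

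Follow the query arc from its origin, which we locate first, and skip its $O(1)$ portions outside the box. At each stop, locate the point just after the current one. If it lies on an edge, move to the end of the common portion. Otherwise shoot inside its face. The arc meets each edge in $O(1)$ connected components, so the added edges cause $O(1)$ stops and there are $O(t+1)$ stops in all. Each takes $O(\log n)$ time, besides the time to report the edges met there.
\end{proof}

\begin{corollary}\label{points}
A set of $n$ points in the plane can be preprocessed in $O(n\log n)$ time and $O(n)$ space for the following queries. Given an interval $[a,b]$ and a continuous algebraic function $\varphi$ of bounded degree on it, one can decide in $O(\log n)$ time whether some point $(x,y)$ of the set satisfies $a\le x\le b$ and $y\le\varphi(x)$. All $t$ such points can be reported in $O((t+1)\log n)$ time.
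\end{corollary}

\begin{proof}
Let $Y$ exceed all the ordinates. Join every point vertically to a horizontal segment at height $Y+1$. Points with the same abscissa share one edge, with which they are stored in increasing order. Apply Theorem~\ref{graph} to this graph, and query it with the graph of $\min(\varphi,Y)$. This arc meets a vertical edge exactly when the lowest point stored with the edge satisfies the condition. The other points to report follow it in the list.
\end{proof}

\section{Conclusion and Open Problems}

For every fixed degree, shooting algebraic arcs in a simple polygon has the same asymptotic cost as shooting straight rays. The method constructs no Voronoi diagram or envelope in the space of the curves. This is why the number of degrees of freedom affects only the constants.

These constants grow very quickly with $\delta$, mainly through the use of quantifier elimination in Lemma~\ref{summary}, and the structure is not practical as described. It would be useful to have small explicit certificates for circles and conics. We also do not know whether near-linear space allows a query time polynomial in both $\delta$ and $\log n$.

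For a polygon with $h$ holes, straight rays can be shot in $O(\sqrt h\log n)$ time \cite{CEG94}. Joining the holes to the outer boundary by $h$ segments and applying Theorem~\ref{graph} gives only $O((h+1)\log n)$ for algebraic arcs, and we leave open whether the better bound can be reached. Another question is whether the reporting time in Corollary~\ref{points} can be lowered to $O(\log n+t)$.

Finally, the certificates depend on the fact that two curves cross over only a bounded number of separated intervals. Two algebraic surfaces may cross over arbitrarily many disjoint planar regions, so an extension to three dimensions would need a different argument.

\end{document}
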